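\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\cX{{\mathcal X}}
\newcommand\one{{\mathbf 1}}
\newcommand\bp{{\mathbf p}}
\newcommand\bv{{\mathbf v}}
\newcommand\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Spin-lowest $K$-types]{Spin-lowest $K$-types of the unitary dual of $GL(n,\bC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Wong found an algorithm for the spin-lowest $K$-type of an irreducible unitary representation of $GL(n,\bC)$ with regular half-integral infinitesimal character. We remove the hypothesis on the infinitesimal character. For every irreducible unitary representation, we show that the spin norm is the length of the least regular dominant integral weight above twice the real part of the infinitesimal character. We give a closed formula for the highest spin-lowest $K$-type, and we decide when it is the only one. The analogous formula for the spin norm fails for $Sp(6,\bC)$.
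\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preliminaries on $GL(n,\bC)$}
Let $G=GL(n,\bC)$, $K=U(n)$ and $\rho=(\frac{n-1}{2},\dots,-\frac{n-1}{2})$. The $K$-types $V_\delta$ are indexed by dominant, that is weakly decreasing, vectors $\delta\in\bZ^n$. For a real vector $\mu$, we write $\{\mu\}$ for its decreasing rearrangement, $|\mu|$ for the sum of its entries, and $\|\mu\|$ for its Euclidean length. We write $\mu\preceq\nu$, and say that $\nu$ \emph{majorizes} $\mu$, if $\{\nu\}-\{\mu\}$ is a non-negative combination of positive roots. In that case $\|\mu\|\le\|\nu\|$, with equality only if $\{\mu\}=\{\nu\}$. Intervals $[a,b]$ consist of integers, $\one_J$ is the indicator vector of a set $J$, and $t_+=\max(t,0)$.

An irreducible $(\mathfrak g,K)$-module has a Zhelobenko parameter $(\lambda_L,\lambda_R)$. This pair represents its infinitesimal character, and its lowest $K$-type is $V_{\{\lambda_L-\lambda_R\}}$.

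\subsection{Dirac cohomology and spin-lowest $K$-types}
The Dirac operator of a $(\mathfrak g,K)$-module $\pi$ acts on $\pi\otimes S$, where the spin module $S$ is a multiple of $V_\rho$ (see \cite{BP}). By \cite{PRV}, the product $V_\delta\otimes V_\rho$ contains $V_{\{\delta-\rho\}}$ exactly once, and all its highest weights majorize $\{\delta-\rho\}$. Put
$$\delta^\sharp:=\{\delta-\rho\}+\rho .$$
This is a strictly decreasing integer vector. Following Dong \cite{D}, we call $\|\delta^\sharp\|$ the \emph{spin norm} of $V_\delta$. Its minimum over the $K$-types of $\pi$ is denoted by $\|\pi\|_{\rm spin}$, and the $K$-types attaining it are the \emph{spin-lowest $K$-types} of $\pi$.

For unitary $\pi$, the number $\|\pi\|_{\rm spin}$ determines the lowest eigenvalue of the square of the Dirac operator. If the infinitesimal character is also real, Parthasarathy's inequality \cite{P} reads $\|\pi\|_{\rm spin}\ge\|2\lambda_L\|$. Equality holds exactly when $\pi$ has non-zero Dirac cohomology (see \cite{D}).

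\subsection{Chains}
We use Vogan's classification in the following form.

\begin{theorem}[\cite{V}]\label{thm:vogan}
Every irreducible unitary representation $\pi$ of $G$ is parabolically induced from a character $\bigotimes_{i}(\det/|\det|)^{k_i}|\det|^{2t_i}$ of a Levi subgroup $\prod_{i=1}^m GL(d_i,\bC)$, with $k_i\in\bZ$ and $t_i\in\bC$. The indices with $\re t_i\ne0$ come in pairs $(i,i')$ with $d_i=d_{i'}$, $k_i=k_{i'}$, $t_{i'}=-\bar t_i$ and $0<\re t_i<\frac12$.
\end{theorem}

As in \cite{DW1}, the $i$-th factor is recorded by the \emph{chain}
$$\cC_i=\{k_i+d_i-1,\ k_i+d_i-3,\ \dots,\ k_i-d_i+1\}$$
with center $k_i$ and length $d_i$. We call any finite list $\cX=(\cC_1,\dots,\cC_m)$ of chains a \emph{configuration}. Its chains may overlap. Let $\Lambda\in\bZ^n$ list all their entries, with multiplicity, in decreasing order. By Frobenius reciprocity, the multiplicity of $V_\delta$ in $\pi$ is
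$$[\cX:\delta]:=\dim{\rm Hom}_{\prod U(d_i)}\Big(\bigotimes{\det}^{k_i},\,V_\delta\Big).$$
We say that $\delta$ \emph{occurs} in $\cX$ if this number is positive.

Suppose that $2\lambda_L$ is regular and integral. Then the chains are disjoint and $\Lambda=\{2\lambda_L\}$. Barbasch and Pand\v zi\'c \cite{BP} showed that $\pi$ has non-zero Dirac cohomology, and Barbasch, Dong and Wong \cite{BDW} proved that its spin-lowest $K$-type is unique and has multiplicity one. Dong and Wong computed this $K$-type \cite[Algorithm 2.2, Theorem 2.4, Proposition 2.5]{DW1}. Later work treats the other complex classical groups \cite{DW2}, complex $E_8$ \cite{BW}, and $GL(n)$ over the other archimedean fields \cite{DW3,DZ}. These results on spin-lowest $K$-types concern representations with non-zero Dirac cohomology, for which the spin norm is known in advance.

\subsection{Overview}
We treat the whole unitary dual of $G$. Place one chip on $\bZ$ for each entry of $\Lambda$. A site $y$ holding at least two chips may \emph{fire}, sending one chip to $y+1$ and one to $y-1$. This is the game of \cite{A}; see \cite{GHMP} for its form in root systems. The game ends, and the following data do not depend on the order of the moves (Lemma \ref{lem:fire}).

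\begin{definition}\label{def:main}
The \emph{stabilization} $\Gamma=(\Gamma_1>\dots>\Gamma_n)$ of $\cX$ lists the final positions of the chips. The \emph{odometer} $u(y)$ is the number of times that $y$ fires. A \emph{cluster} is a maximal interval $\cB$ on which $u>0$, and $\cX_\cB$ is the configuration formed by the non-empty sets $\cC_i\cap\cB$. A \emph{hole} is an integer $x$ with $\Gamma_n<x<\Gamma_1$ which is not an entry of $\Gamma$.

For an integer $x$ which is not an entry of $\Gamma$, put
$$h(x)=\#\{l:\Gamma_l>x\},\qquad g(x)=\min_{z\in\bZ}\big(2u(z)+|z-x|\big).$$
A chain $\cC$ \emph{covers} $x$ if $\min\cC\le x-g(x)$ and $\max\cC\ge x+g(x)$. At most one chain does so (Lemma \ref{lem:min}). Let $r(x)$ be the number of its entries above $x+g(x)$, and $s(x)$ the number of its entries below $x-g(x)$. If no chain covers $x$, put $r(x)=s(x)=0$. Finally, set
$$R(h;r,s)=[1,h-r]\cup[h-r+s+1,\,h+s],\qquad R(x)=R\big(h(x);r(x),s(x)\big),$$
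\begin{equation}\label{eq:tau}
\boxed{\ \tau=\Gamma+\sum_{x\ {\rm hole}}\big(\one_{R(x)}-\one_{[1,h(x)]}\big).\ }
\end{equation}
\end{definition}

Write $\cL(\cX)$ for the set of $\delta$ which occur in $\cX$ and satisfy $\delta^\sharp=\Gamma$.

\begin{theorem}\label{thm:main}
Let $\pi$ be any irreducible unitary representation of $GL(n,\bC)$, with Zhelobenko parameter $(\lambda_L,\lambda_R)$ and configuration $\cX$.
\begin{itemize}
\item[(a)] The vector $\Gamma$ is the least strictly decreasing integer vector majorizing $2\re\lambda_L$. Every $K$-type $V_\delta$ of $\pi$ satisfies $\delta^\sharp\succeq\Gamma$, and
$$\|\pi\|_{\rm spin}=\|\Gamma\|.$$
The highest weights of the spin-lowest $K$-types form the set $\cL(\cX)$.
\item[(b)] $V_\tau$ is a spin-lowest $K$-type of $\pi$, and $\delta\preceq\tau$ for all $\delta\in\cL(\cX)$.
\item[(c)] There is an explicit bijection $\prod_\cB\cL(\cX_\cB)\to\cL(\cX)$, $(\delta_\cB)\mapsto\delta$, where $\cB$ runs over the clusters. It satisfies $[\cX:\delta]=\prod_\cB[\cX_\cB:\delta_\cB]$.
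\item[(d)] $V_\tau$ is the only spin-lowest $K$-type if and only if $u(x)=0$ for every hole $x$. The sum of the multiplicities of the spin-lowest $K$-types is $1$ if the chains are disjoint, and is even otherwise.
\end{itemize}
\end{theorem}

In particular, the spin norm of a unitary representation of $G$ depends only on its infinitesimal character. The results of \cite{BDW,DW1} on the spin-lowest $K$-type for $GL(n,\bC)$ are the case $u=0$. Our proof does not use them.

Section 2 proves the lower bound in (a). Section 3 proves that it is attained, and completes the proof of the theorem. The main external input is the theorem of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}. The idea of checking its inequalities near $\rho$ through the codimensions of Schubert classes comes from the work of Chiriv\`i, Kumar and Maffei \cite{CKM} on $V_\rho\otimes V_\rho$. Our gluing lemma is a variant of the factorization of Littlewood--Richardson coefficients on the faces of the Horn cone \cite{KTT}. Section 4 treats $SL(n,\bC)$ and the limits of the theorem.

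\section{Chip-firing and the lower bound}
We begin with two examples of formula \eqref{eq:tau}.

\begin{example}
If the chains are disjoint, then $\Gamma=\Lambda$ and $g(x)=0$. So $r(x)$ and $s(x)$ count the entries above and below $x$ of the chain passing over $x$, if there is one. For the chains $\{10,8\}$, $\{9,7,5,3,1\}$, $\{6\}$, $\{4\}$, the only hole is $2$, with $(h,r,s)=(8,4,1)$. We get $\tau=(10,9,8,7,5,5,4,3,2)$, as in \cite[Example 2.3]{DW1}.
\end{example}

\begin{example}
The chains $\{3,1,-1,-3\}$, $\{3\}$, $\{2\}$, $\{-2\}$, $\{-3\}$ give
$$\Lambda=(3,3,2,1,-1,-2,-3,-3),\qquad \Gamma=(4,3,2,1,-1,-2,-3,-4),\qquad u=\one_{[-3,3]}.$$
The hole $0$ has $g=2$ and $(h,r,s)=(4,1,1)$. Hence $\tau=(4,3,2,0,0,-2,-3,-4)$ and $\|\pi\|_{\rm spin}^2=60$, whereas $\|\Lambda\|^2=46$.
\end{example}

\subsection{The stabilization}
For $\mu\in\bZ^n$, let $n_\mu(z)$ be the number of entries equal to $z$, and put $H_\mu(z)=\sum_l(\mu_l-z)_+$. With $\Delta f(z)=f(z+1)-2f(z)+f(z-1)$, we have $\Delta H_\mu=n_\mu$. If $|\mu|=|\nu|$, then $\mu\preceq\nu$ if and only if $H_\mu\le H_\nu$ on $\bZ$. The first lemma is standard.

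\begin{lemma}\label{lem:fire}
The game ends at the least strictly decreasing integer vector $\Gamma\succeq\Lambda$, and $u=H_\Gamma-H_\Lambda$. In particular $\Delta u=n_\Gamma-n_\Lambda$.
\end{lemma}
\begin{proof}
Firing $y$ raises $H(y)$ by one and leaves the other values of $H$ unchanged. Let $\Gamma'\succeq\Lambda$ be a strictly decreasing integer vector; one example is $\Lambda+2\rho$. If $y$ can fire, the non-negative function $H_{\Gamma'}-H_\Lambda$ has negative second difference at $y$, so it is positive at $y$. Thus $\Gamma'$ still majorizes the position after the move. The game therefore ends, at a vector majorized by every such $\Gamma'$.
\end{proof}

Let $z$ be an integer which is not an entry of $\Lambda$. A chain \emph{crosses} $z$ if it has entries on both sides of $z$; it then contains $z\pm1$. We call $z$ a \emph{gate} if at most one chain crosses it. The parts of the chains above and below a gate form configurations $\cX^+$ and $\cX^-$, with vectors of entries $\Lambda^\pm$ and stabilizations $\Gamma^\pm$. Let $j$ be the number of entries of $\Lambda^+$. The gate is a \emph{cut} if $|\Lambda^+|=\Gamma_1+\dots+\Gamma_j$.

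At a cut we have $\Gamma=(\Gamma^+,\Gamma^-)$. Indeed, $\Lambda^+\preceq(\Gamma_1,\dots,\Gamma_j)$, so $\Gamma^+\preceq(\Gamma_1,\dots,\Gamma_j)$, and similarly for $\Gamma^-$. Thus $(\Gamma^+,\Gamma^-)$ is strictly decreasing and lies between $\Lambda$ and $\Gamma$. It follows also that $u$ is the sum of the odometers of $\cX^\pm$.

\begin{lemma}\label{lem:cut}
\begin{itemize}
\item[(a)] A hole $x$ with $u(x)=0$ is a cut, with $j=h(x)$.
\item[(b)] If $\cB=[a+1,b-1]$ is a cluster, then $a$ and $b$ are cuts and are entries of $\Gamma$. The stabilization of $\cX_\cB$ consists of the entries of $\Gamma$ in $[a,b]$, and $\cB$ contains at most one hole.
\end{itemize}
\end{lemma}
\begin{proof}
If $u(z)=0$, then $u(z-1)+u(z+1)=n_\Gamma(z)-n_\Lambda(z)\le1$. For $z=x$ or $z=b$, this gives $n_\Lambda(z)=0$ and $u(z+1)=0$; it also gives $n_\Gamma(b)=1$. The same identity at $z+1$ shows that $n_\Lambda(z+1)\le1$, so $z$ is a gate. Since $u(z)=u(z+1)=0$, the entries of $\Lambda$ and of $\Gamma$ above $z$ agree in number and in sum. So $z$ is a cut. The case $z=a$ is symmetric, and cutting at $b$ and at $a$ produces $\cX_\cB$.

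Suppose that $x<x'$ are the smallest and the largest hole in $\cB$. Replacing the entries $x-1$ and $x'+1$ of $\Gamma$ by $x$ and $x'$ lowers $H_\Gamma$ by $\one_{[x,x']}\le u$. This contradicts the minimality of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:min}
Let $x$ be an integer which is not an entry of $\Gamma$, and let $z$ be the largest point at which $\varphi(y)=2u(y)+|y-x|$ takes its minimum $g=g(x)$. Then $z$ is a gate and $\varphi(z\pm1)=g+1$. A chain covering $x$ crosses $z$ and does not contain $x\pm g$. In particular, there is at most one such chain.
\end{lemma}
\begin{proof}
We have $\Delta\varphi\le2-2n_\Lambda$ and $\varphi(y)\equiv y-x \pmod 2$. By parity $\varphi(z\pm1)\ge g+1$. Hence equality holds and $n_\Lambda(z)=0$. Next,
\begin{align*}
0<\varphi(z+2)-2\varphi(z)+\varphi(z-2)&=\Delta\varphi(z+1)+2\Delta\varphi(z)+\Delta\varphi(z-1)\\
&\le8-2n_\Lambda(z+1)-2n_\Lambda(z-1).
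\end{align*}
So two chains cannot both cross $z$. The remaining assertions follow from $|z-x|\le g$ and $z\equiv x+g\pmod2$.
\end{proof}

\subsection{The total multiplicity}
Put $N(\cX)=\sum_{\delta\in\cL(\cX)}[\cX:\delta]$, with $N=1$ for the empty configuration.

\begin{proposition}\label{prop:count}
\begin{itemize}
\item[(a)] If $\delta$ occurs in $\cX$, then $\delta^\sharp\succeq\Gamma$.
\item[(b)] $N(\cX)=1$ if $\Lambda=\Gamma$, and $N(\cX)$ is even otherwise.
\item[(c)] At a cut, $N(\cX)=N(\cX^+)N(\cX^-)$.
\end{itemize}
\end{proposition}
\begin{proof}
As in \cite{BP,BDW}, we tensor with $V_\rho$. Let $L=\prod U(d_i)$ and $\chi=\bigotimes\det^{k_i}$. For a strictly decreasing $\Gamma'\in\bZ^n$, put
$$N_{\Gamma'}=\sum_\delta[\cX:\delta]\,[V_\delta\otimes V_\rho:V_{\Gamma'-\rho}]=\dim{\rm Hom}_L(\chi,V_{\Gamma'-\rho}\otimes V_\rho).$$
The character of $V_\rho$ is $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. The roots of $L$ contribute the character of the self-dual $L$-module with highest weight $\rho_L$. So $N_{\Gamma'}$ is the multiplicity of the $L$-type $\chi+\rho_L$ in the product of ${\rm ch}\,V_{\Gamma'-\rho}$ with the remaining factors.

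The entries of $\chi+2\rho_L$ are those of $\Lambda$. Number the coordinates so that $\chi+2\rho_L=\Lambda$. By Weyl's character formula for $L$, the number $N_{\Gamma'}$ is the coefficient of $X^\Lambda$ in
\begin{equation}\label{eq:poly}
{\rm ch}\,V_{\Gamma'-(n-1,\dots,1,0)}(X_1,\dots,X_n)\prod_{l<l'}(X_l+\epsilon_{ll'}X_{l'}).
\end{equation}
Here $\epsilon_{ll'}=-1$ if the entries $\Lambda_l,\Lambda_{l'}$ belong to the same chain, and $\epsilon_{ll'}=1$ otherwise.

The degree of \eqref{eq:poly} in $X_1,\dots,X_j$ is $\Gamma'_1+\dots+\Gamma'_j$. Hence $N_{\Gamma'}\neq0$ implies $\Gamma'\succeq\Lambda$, and then $\Gamma'\succeq\Gamma$. Taking $\Gamma'=\delta^\sharp$ proves (a). Any $\delta$ contributing to $N_\Gamma$ has $\delta^\sharp\preceq\Gamma$, so $N_\Gamma=N(\cX)$.

Now take $\Gamma'=\Gamma$. The leading monomial of \eqref{eq:poly} is $X^\Gamma$, with coefficient one, and modulo $2$ the expression equals $\det(X_l^{\Gamma_{l'}})$. This proves (b). At a cut, the part of top degree in $X_1,\dots,X_j$ is the product of the corresponding expressions for $\cX^+$ and $\cX^-$. This proves (c).
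\end{proof}

\section{Construction of the spin-lowest $K$-types}
For $\delta\in\bZ^n$, put $\hat\delta_l=\delta_l+l$. Then $\delta^\sharp=\Gamma$ if and only if $\hat\delta$ is a rearrangement of the weakly decreasing vector $\hat\Gamma$. As $x$ runs over the holes, $x+h(x)$ runs once over $[\hat\Gamma_n,\hat\Gamma_1-1]$. So such a $\delta$ is determined by the sets
$$J_x(\delta)=\{l:\hat\delta_l>x+h(x)\},$$
which have $h(x)$ elements. Explicitly,
\begin{equation}\label{eq:delta}
\delta=\Gamma+\sum_{x\ {\rm hole}}\big(\one_{J_x(\delta)}-\one_{[1,h(x)]}\big).
\end{equation}

\subsection{Gluing along a gate}
Let $z$ be a gate with $j$ entries above it. Suppose that the crossing chain has center $k$, with $p$ entries above $z$ and $q$ entries below. If no chain crosses, put $p=q=0$. Set $e=j-p$, $d=p+q$, $f=n-e-d$, and
$$I=R(j;p,q)=[1,e]\cup[e+q+1,e+d].$$
Let $\iota^+:[1,j]\to I$ and $\iota^-:[1,n-j]\to[1,n]\setminus I$ be the increasing bijections.

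Write $\sigma\in\bZ^j$ as $(A,C+q)$ and $\sigma'\in\bZ^{n-j}$ as $(B-p,D)$. Here $A,B,C,D$ have lengths $e,q,p,f$, and constants are added to every entry. Define
$$\sigma*\sigma'=(A,B,C,D).$$
Thus $\widehat{\sigma*\sigma'}$ is obtained by placing $\hat\sigma$ on $I$ and $\hat\sigma'+j$ on the complement of $I$.

\begin{lemma}\label{lem:glue}
\begin{itemize}
\item[(a)] Let $\sigma$ occur in $\cX^+$ and $\sigma'$ in $\cX^-$. Then no entry of $B$ is smaller than an entry of $C$. If $\sigma*\sigma'$ is dominant, then
$$[\cX:\sigma*\sigma']\ge[\cX^+:\sigma]\,[\cX^-:\sigma'].$$
\item[(b)] If $\delta$ occurs in $\cX$, then $\sum_{l\in I}\delta_l\ge|\Lambda^+|-pq$. Equality holds for $\delta=\sigma*\sigma'$ as in {\rm(a)}.
\end{itemize}
\end{lemma}
\begin{proof}
Twisting by a power of $\det$, we may assume $k=0$. The two halves of the crossing chain then have centers $q$ and $-p$. For dominant $\nu\in\bZ^{n'}$ and $\kappa\in\bZ^{n''}$, let $V_{\nu/\kappa}$ be the $U(n'-n'')$-module ${\rm Hom}_{U(n'')}(V_\kappa,V_\nu)$. If it is non-zero, then $\nu_l\ge\kappa_l\ge\nu_{l+n'-n''}$. After a large constant is added to all entries, its character is a skew Schur function.

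(a) If no chain crosses, use $V_\sigma\boxtimes V_{\sigma'}\subset V_{(\sigma,\sigma')}$. Otherwise, the interlacing inequalities for $V_{\sigma/(q^p)}$ and $V_{\sigma'/((-p)^q)}$ give $B\ge0\ge C$. Suppose that $\delta=\sigma*\sigma'$ is dominant, so that $A\ge0\ge D$. Put $\kappa=(A,0^q,C)$.

The skew diagrams of $\delta/\kappa$ and of $\sigma'/((-p)^q)$ both consist of the diagram of $B$ placed above the diagram of $D$, the latter taken with the large constant added. In the first, the two pieces share no column. In the second they may share columns, which only adds conditions on a Littlewood--Richardson filling. So, with $\mathbb S$ denoting a Schur functor,
$$V_{\sigma'/((-p)^q)}\ \subset\ \mathbb S_B(\bC^f)\otimes V_D\ \cong\ V_{\delta/\kappa}.$$
The dual weights are $\sigma^*=(C^*-q,A^*)$ and $\kappa^*=(C^*,0^q,A^*)$. For the same reason,
$$V_{\sigma^*/((-q)^p)}\ \subset\ \mathbb S_{C^*}(\bC^e)\otimes V_{A^*}\ \cong\ V_{\kappa^*/(0^d)}.$$
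Hence the $U(e)\times U(f)$-module $V_\delta^{U(d)}$ contains $V_{\kappa/(0^d)}\boxtimes V_{\delta/\kappa}$, which contains $V_{\sigma/(q^p)}\boxtimes V_{\sigma'/((-p)^q)}$. Now take the multiplicity of the character given by the remaining chains.

(b) Some $U(e+d)$-constituent $V_\kappa$ of $V_\delta$ contains the character given by the crossing chain and the chains above $z$. Then $|\kappa|=|\Lambda^+|-pq$. Interlacing gives $\kappa_l\le\delta_l$ for all $l$, and $\kappa_l\le0$ for $e<l\le e+q$. This proves the inequality. The last assertion holds because $|\sigma|=|\Lambda^+|$.
\end{proof}

\begin{proposition}\label{prop:cut}
At a cut, $(\sigma,\sigma')\mapsto\delta=\sigma*\sigma'$ is a bijection $\cL(\cX^+)\times\cL(\cX^-)\to\cL(\cX)$, and $[\cX:\delta]=[\cX^+:\sigma][\cX^-:\sigma']$. Moreover,
$$J_x(\delta)=\begin{cases}\iota^+(J_x(\sigma))&\text{if $x$ is a hole of $\cX^+$},\\ I\cup\iota^-(J_x(\sigma'))&\text{if $x$ is a hole of $\cX^-$},\\ I&\text{for every other hole of $\cX$.}\end{cases}$$
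\end{proposition}
\begin{proof}
Since $\Gamma=(\Gamma^+,\Gamma^-)$, the vector $\hat\delta$ is a rearrangement of $\hat\Gamma$ with its $j$ largest entries on $I$. This gives the formulas for $J_x(\delta)$. It also gives $\delta_l\ge\delta_{l+1}$ whenever $l\in I$ and $l+1\notin I$. The junction between $B$ and $C$ is handled by Lemma \ref{lem:glue}(a). So $\delta$ is dominant, and the lemma gives an injection into $\cL(\cX)$ with $[\cX:\delta]\ge[\cX^+:\sigma][\cX^-:\sigma']$. By Proposition \ref{prop:count}(c), this injection is onto and all the inequalities are equalities.
\end{proof}

\subsection{A criterion for occurrence}
For $T\subset[1,n]$, let ${\rm inv}(T)$ be the number of pairs $l<l'$ with $l\notin T$ and $l'\in T$. Call a tuple $(T_1,\dots,T_m,T)$ of proper non-empty subsets of equal size a \emph{Horn tuple} if the Schubert class of $T$, which has codimension ${\rm inv}(T)$, appears in the product of the classes of the $T_i$ in the cohomology of the Grassmannian. In particular, ${\rm inv}(T)=\sum_i{\rm inv}(T_i)$.

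We use the following theorem of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}; see \cite{F,BVW} for any number of factors. Let $\mu^1,\dots,\mu^m,\delta$ be dominant weights with $|\delta|=\sum|\mu^i|$. Then $V_\delta$ occurs in $\bigotimes V_{\mu^i}$ if and only if
\begin{equation}\label{eq:horn}
\sum_{l\in T}\delta_l\le\sum_i\sum_{l\in T_i}\mu^i_l\qquad\text{for every Horn tuple.}
\end{equation}

Given $\bp=(p_i)$ with $0\le p_i\le d_i$, put $q_i=d_i-p_i$ and $j=\sum p_i$. For $Y\subset[1,m]$, write $p_Y=\sum_{i\in Y}p_i$, and define $q_Y$ and $d_Y$ likewise. A set $E\subset[1,n]$ of size $j$ is \emph{admissible} for $\bp$ if
\begin{equation}\label{eq:adm}
\sum_{l\in E}l\le\frac{j(j+1)}2+\sum_ip_iq_i\qquad\text{and}\qquad\#(E\cap[1,d_Y])\ge p_Y\ \text{ for all }Y.
\end{equation}

\begin{lemma}\label{lem:horn}
Let $\delta$ be dominant with $|\delta|=|\Lambda|$. Suppose that $\sum_{l\in E}\delta_l\ge\sum_ip_ik_i$ for all $\bp$ and all $E$ admissible for $\bp$. Then $\delta$ occurs in $\cX$.
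\end{lemma}
\begin{proof}
Adding a large constant to all $\delta_l$ and $k_i$ changes neither the hypothesis nor the conclusion. After doing so, $[\cX:\delta]$ is the multiplicity of $V_\delta$ in $\bigotimes V_{\mu^i}$, where $\mu^i=k_i\one_{[1,d_i]}$. For a Horn tuple, put $q_i=\#(T_i\cap[1,d_i])$ and $p_i=d_i-q_i$. We must show that $\sum_{l\in T}\delta_l\le\sum q_ik_i$.

Applying \eqref{eq:horn} to $\bigwedge^{d_Y}\bC^n\subset\bigotimes_{i\in Y}\bigwedge^{d_i}\bC^n$ gives $\#(T\cap[1,d_Y])\le q_Y$. In particular $\#T\le\sum q_i$. If this is strict, the desired inequality holds because the added constant is large. Otherwise the complement $E$ of $T$ has $j$ elements and satisfies the second condition in \eqref{eq:adm}. It also satisfies the first, because
$$\sum_{l\in E}l-\frac{j(j+1)}2=j(n-j)-\sum_i{\rm inv}(T_i)\le j(n-j)-\sum_ip_i(n-j-q_i)=\sum_ip_iq_i.$$
Subtracting the hypothesis for $E$ from $|\delta|=\sum d_ik_i$ finishes the proof.
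\end{proof}

\subsection{Configurations with at most one hole}
In this subsection, the set of entries of $\Gamma$ is $[a,b]\setminus\{x\}$, where $a\le x\le b$. Thus $n=b-a$ and $h=h(x)=b-x$. Note that a vector of this form majorizes no other strictly decreasing integer vector. So it is the stabilization of any configuration whose entries it majorizes.

The vectors $\delta$ with $\delta^\sharp=\Gamma$ are
$$\delta_J=(b-1,b-2,\dots,a)+\one_J,\qquad \#J=h.$$
All of them are dominant, and $\Gamma=\delta_{[1,h]}$. Put
$$P(z)=u(z)+(x-z)_+=\sum_{y=a}^b(y-z)_+-H_\Lambda(z),\qquad Q(z)=u(z)+(z-x)_+ .$$
Then $P+Q$ is the function $\varphi$ of Lemma \ref{lem:min}, and
\begin{equation}\label{eq:PQ}
z+2P(z)=x+\varphi(z),\qquad z-2Q(z)=x-\varphi(z).
\end{equation}
We say that $\cX$ is \emph{pure} if $[a+1,b-1]$ is a cluster containing $x$.

\begin{proposition}\label{prop:uncovered}
Suppose that no chain covers $x$. Then $\Gamma$ occurs in $\cX$. If $\cX$ is pure, then $\delta_{[1,h-1]\cup\{h+1\}}$ occurs as well.
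\end{proposition}
\begin{proof}
Suppose first that $\cX$ consists of two equal chains of length $d$, say with center $0$. By symmetry $\Gamma=(d,\dots,1,-1,\dots,-d)$, and the second weight is $(d,\dots,2,0,0,-2,\dots,-d)$. Both have $U(d)\times U(d)$-fixed vectors by the Cartan--Helgason theorem. We exclude this case from now on.

Given $\bp$, call the $p_i$ largest entries of each $\cC_i$ \emph{chosen}. Their sum is $p_i(k_i+q_i)$. Put
$$\alpha(\bp)=\sum_{l=1}^j(b+1-l)-\sum_ip_i(k_i+q_i),\qquad\beta(\bp)=\alpha(\bp)+h-j.$$
The smaller of $\alpha$ and $\beta$ is $\Gamma_1+\dots+\Gamma_j$ minus the sum of the chosen entries. So $\alpha,\beta\ge0$. If one of them vanishes and $0<j<n$, then $u=0$ on $[\Gamma_{j+1},\Gamma_j]$, which is impossible for pure $\cX$. Also $\beta=h$ when $j=0$, and $\alpha=n-h$ when $j=n$. Therefore,
\begin{equation}\label{eq:pure}
\text{for pure $\cX$:}\qquad \alpha(\bp)\ge1\ \text{ if } j>0,\qquad\beta(\bp)\ge1\ \text{ if } j<n.
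\end{equation}

\smallskip
\noindent\emph{Claim.} For every $\bp$ there is a set $Y$ for which the two \emph{margins} $\alpha(\bp)-(j-p_Y)$ and $\beta(\bp)-q_Y$ are non-negative. If $\cX$ is pure, we may require one of them to be positive.

\smallskip
The claim implies the proposition. Indeed, let $E$ be admissible for $\bp$. The first condition in \eqref{eq:adm} gives
$$\sum_{l\in E}(\delta_J)_l-\sum_ip_ik_i\ge\#(E\cap J)-(j-\alpha).$$
By Lemma \ref{lem:horn}, we need only check that $\#(E\cap J)\ge j-\alpha$. Recall that $j-\alpha=h-\beta$. The second condition in \eqref{eq:adm} gives
$$\#(E\cap[1,t])\ge\min(p_Y,\,t-q_Y)\qquad(0\le t\le n).$$
Taking $t=h$ settles $J=[1,h]$. For $J=[1,h-1]\cup\{h+1\}$, the number $\#(E\cap J)$ is at least $\#(E\cap[1,h-1])$ and at least $\#(E\cap[1,h+1])-1$. The first bound suffices if the second margin is positive, and the second bound suffices if the first margin is positive.

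To prove the claim, put $z=b-j$ and consider two moves.
\begin{itemize}
\item If the largest unchosen entry $c$ of some chain satisfies $c\ge z$, choose it. This changes $\alpha$ by $z-c\le0$ and $\beta$ by $z-c-1\le-1$.
\item If the smallest chosen entry $c$ of some chain satisfies $c\le z$, discard it. This changes $\alpha$ by $c-z-1\le-1$ and $\beta$ by $c-z\le0$.
\end{itemize}
Whatever $Y$ is, neither move increases either margin. Both moves decrease the non-negative integer $\alpha+\beta$. So it suffices to treat a $\bp$ that admits no move. Then the chosen entries lie above $z$, the others lie below $z$, and $\alpha(\bp)=P(z)$, $\beta(\bp)=Q(z)$.

Put the chains lying entirely above $z$ into $Y$, and leave those lying entirely below $z$ out of $Y$. They contribute nothing to $j-p_Y$ or to $q_Y$. If no chain crosses $z$, the claim now follows from \eqref{eq:pure}. Otherwise, let
$$p^*=\sum p_i-\max p_i,\qquad q^*=\sum q_i-\max q_i,$$
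where the sums and maxima run over the crossing chains.

Suppose that at least two chains cross. Let $t\ge1$ be the second largest of their $p_i$, counted with multiplicity. Put $v_i=\min(p_i,t)$ for the crossing chains and $v_i=0$ for the others. Write $v=\sum v_i=2t+w$, so that $w\geq0$ and $p^*=t+w$. The lowest chosen entries of a crossing chain are $z+1,z+3,\dots$. Since $\sum v_i^2\le tv$, we obtain
\begin{equation}\label{eq:key}
\alpha(\bp)-\alpha(\bp-\bv)=\frac{v(v+1)}2-\sum v_i^2\ \ge\ \frac{v(w+1)}2\ \ge\ p^*+w.
\end{equation}
If only one chain crosses, take $\bv=0$ and $w=0$. In both cases $\alpha(\bp)\ge p^*$. For pure $\cX$, equality forces $w=0$ and $\bp=\bv$, by \eqref{eq:pure}. That is, equality forces the entries above $z$ to come from exactly two chains, both crossing, with equal $p_i$. Adding unchosen entries in the same way gives $\beta(\bp)\ge q^*$, with the symmetric condition for equality. There are two cases.

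(i) There are distinct crossing chains $\cC_i,\cC_{i'}$ with $p_i$ maximal and $q_{i'}$ maximal. Put $i$ into $Y$, leave $i'$ out, and place the other crossing chains arbitrarily. Then $j-p_Y\le p^*\le\alpha$ and $q_Y\le q^*\le\beta$. If $\cX$ is pure and both margins vanish, then $\cX$ consists of two equal chains, which we have excluded.

(ii) One crossing chain $\cC_i$ has both $p_i$ and $q_i$ strictly larger than those of every other crossing chain. For pure $\cX$ we then have $\alpha>p^*$ and $\beta>q^*$. If $p_i>\alpha$ and $q_i>\beta$, then $\cC_i$ covers $x$ by \eqref{eq:PQ}, contrary to the hypothesis. If $p_i\le\alpha$, put all the crossing chains except $\cC_i$ into $Y$; the margins are $\alpha-p_i$ and $\beta-q^*$. If $q_i\le\beta$, put only $\cC_i$ into $Y$; the margins are $\alpha-p^*$ and $\beta-q_i$. This proves the claim.
\end{proof}

For sets of the same size, write $J\ge J'$ if the $l$-th smallest element of $J$ is at least that of $J'$ for every $l$. Equivalently, $\one_{J'}-\one_J$ is a sum of positive roots.

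\begin{proposition}\label{prop:onehole}
The weight $\delta_{R(x)}$ occurs in $\cX$, and $J\ge R(x)$ whenever $\delta_J\in\cL(\cX)$.
\end{proposition}
\begin{proof}
If no chain covers $x$, then $R(x)=[1,h]$ and Proposition \ref{prop:uncovered} applies. So suppose that a chain covers $x$, and split $\cX$ at the gate $z$ of Lemma \ref{lem:min}. We use the notation $j,p,q,e,I$ of Section 3.1. Note that $a<z<b$. Since $\varphi(y)=2P(y)+y-x$ and $\varphi(z+1)=\varphi(z)+1$, we have $P(z+1)=P(z)$. This means that $j=b-z$.

Put $x^+=z+P(z)$. The minimality of $\varphi(z)$ gives
$$P(y)\ge P(z)-\tfrac12(y-z)\ge x^+-y\qquad(z\le y\le b).$$
As $P(b)=0$, it follows that $x^+\le b$. Let $\Theta$ be the decreasing vector with entries $[z,b]\setminus\{x^+\}$. For $y\in[z,b]$ we have
$$H_\Theta(y)-H_{\Lambda^+}(y)=P(y)-(x^+-y)_+\ge0,$$
with equality at $y=z$. Hence $\Lambda^+\preceq\Theta$, and so $\Gamma^+=\Theta$.

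The function $\varphi$ attached to $\cX^+$ and $x^+$ equals $2P(y)+y-x^+$ on $[z,b]$, and it increases as $y$ moves away from this interval. Its minimum is therefore
\begin{equation}\label{eq:gplus}
g^+=P(z)=x^+-z.
\end{equation}
All entries of $\cX^+$ exceed $z=x^+-g^+$, so no chain of $\cX^+$ covers $x^+$. By Proposition \ref{prop:uncovered}, $\Gamma^+$ occurs in $\cX^+$. Symmetrically, $\Gamma^-$ has entries $[a,z]\setminus\{z-Q(z)\}$ and occurs in $\cX^-$.

Now $\hat\Gamma^+=b+\one_{[1,j-P(z)]}$ and $\hat\Gamma^-+j=b+\one_{[1,Q(z)]}$. By \eqref{eq:PQ}, $r=r(x)$ equals $p-P(z)$, and $s=s(x)$ equals $q-Q(z)$. Also $h=e+r+Q(z)$. Hence $\Gamma^+*\Gamma^-=\delta_R$ with
$$R=[1,e+Q(z)]\cup[e+q+1,e+q+r]=R(h;r,s).$$
This weight occurs in $\cX$ by Lemma \ref{lem:glue}(a). If $\delta_J\in\cL(\cX)$, then Lemma \ref{lem:glue}(b) gives $\#(I\cap J)\ge\#(I\cap R)=e+r$. So $J$ has at least $r$ elements greater than $e+q=h-r+s$, which means that $J\ge R$.
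\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Steps 1--4 apply to an arbitrary configuration. For a hole $x$, put $\cJ(x)=\{J_x(\delta):\delta\in\cL(\cX)\}$.

\smallskip
\noindent\emph{Step 1. The set $\cL(\cX)$ is non-empty, and $\delta\mapsto(J_x(\delta))_x$ maps it bijectively onto $\prod_x\cJ(x)$.}

If there is at most one hole, this follows from Proposition \ref{prop:onehole}. Otherwise, consider the lowest hole. If it does not fire, it is a cut. If it fires, it lies in a cluster $[a+1,b-1]$ containing no other hole, and $b$ is a cut. In both cases $0<j<n$, and we conclude by Proposition \ref{prop:cut} and induction on $n$.

\smallskip
\noindent\emph{Step 2. The set $R(x)$ is the least element of $\cJ(x)$.}

If $u(x)=0$, then $g(x)=0$. Cutting at $x$ gives $\cJ(x)=\{I\}=\{R(x)\}$.

Now let $x$ lie in the cluster $\cB=[a+1,b-1]$. Let $\cX'$ be the part of $\cX$ below $b$, so that $\cX_\cB$ is the part of $\cX'$ above $a$. Since $u(a)=u(b)=0$, the number $g=g(x)$ is the same for $\cX_\cB$, $\cX'$ and $\cX$, and $g\le\min(x-a,b-x)$. Put $n_0=b-a$ and $h_0=b-x$. The assertion holds for $\cX_\cB$ by Proposition \ref{prop:onehole}. The maps in Proposition \ref{prop:cut} are injective and preserve the order on sets. So we need only follow $R(x)$ through the two cuts.

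At the cut $a$, the map $\iota^+$ adds $q$ to the elements greater than $n_0-p$. The crossing chain, if there is one, has largest entry $a+2p-1$.
\begin{itemize}
\item Suppose that this chain covers $x$ in $\cX'$. Put $r=\frac12(a+2p-x-g)$ and $s_0=\frac12(x-g-a)$. The sets for $\cX_\cB$ and $\cX'$ are $R(h_0;r,s_0)$ and $R(h_0;r,s_0+q)$. (If $s_0=0$, no chain of $\cX_\cB$ covers $x$, by Lemma \ref{lem:min} for $\cX'$.) Since $h_0-r+s_0=n_0-p$, the map $\iota^+$ takes the first set to the second.
\item Otherwise $2p\le x+g-a$. The numbers $r,s$ are the same for $\cX_\cB$ and $\cX'$, and $2s\le x-g-a$. Hence $h_0+s\le n_0-p$, and $\iota^+$ fixes $R(h_0;r,s)$.
\end{itemize}
At the cut $b$, with its own numbers $j,p,q$, the map $\iota^-$ adds $j-p$ to the elements at most $q$, and adds $j$ to the others. The crossing chain, if there is one, has smallest entry $b-2q+1$.
\begin{itemize}
\item Suppose that this chain covers $x$ in $\cX$. Put $r_0=\frac12(b-x-g)$ and $s=\frac12(x-g-b+2q)$. As before, the sets for $\cX'$ and $\cX$ are $R(h_0;r_0,s)$ and $R(j+h_0;p+r_0,s)$. Since $h_0-r_0+s=q$, the map $J\mapsto I\cup\iota^-(J)$ takes the first set to the second.
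\item Otherwise $2q\le b-x+g$. The numbers $r,s$ are the same for $\cX'$ and $\cX$, and $2r\le b-x-g$. Hence $q\le h_0-r$, and $R(h_0;r,s)$ is taken to $R(j+h_0;r,s)$.
\end{itemize}
This completes Step 2. By Step 1 and \eqref{eq:delta}, we have $\tau\in\cL(\cX)$, and $\delta\preceq\tau$ for all $\delta\in\cL(\cX)$.

\smallskip
\noindent\emph{Step 3. The product decomposition.}

Cut $\cX$ at both ends of every cluster. The pieces are the configurations $\cX_\cB$ and configurations with odometer zero. Each piece of the second kind has $N=1$, by Proposition \ref{prop:count}(b). Repeated use of Proposition \ref{prop:cut} gives the bijection in (c).

\smallskip
\noindent\emph{Step 4. The set $\cL(\cX)$ has one element if and only if no hole fires.}

If no hole fires, each $\cJ(x)$ has one element by Step 2. For the converse we use induction on $n$. By Step 3 and Lemma \ref{lem:cut}(b), we may assume that $\cX$ is pure, with hole $x$. If no chain covers $x$, Proposition \ref{prop:uncovered} gives two elements of $\cL(\cX)$.

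Otherwise, split $\cX$ as in the proof of Proposition \ref{prop:onehole}. By \eqref{eq:gplus} we have $g^+\ge u(z)>0$. So the odometer of $\cX^+$ is positive at $x^+$, that is, $x^+$ is a hole of $\cX^+$ which fires. By induction $\cL(\cX^+)$ has at least two elements. For each such element $\sigma$, all entries of $\widehat{\sigma*\Gamma^-}$ equal $b$ or $b+1$. So $\sigma*\Gamma^-$ has the form $\delta_J$, and it lies in $\cL(\cX)$ by Lemma \ref{lem:glue}(a). Distinct $\sigma$ give distinct weights.

\smallskip
\noindent\emph{Step 5. Conclusion.}

By Proposition \ref{prop:count}(a) and Step 1, $\|\pi\|_{\rm spin}=\|\Gamma\|$, and $\cL(\cX)$ is the set of highest weights of the spin-lowest $K$-types. Parts (b), (c) and (d) follow from Steps 2--4 and Proposition \ref{prop:count}(b).

It remains to compare $\Gamma$ with $2\re\lambda_L$. The entries of $2\re\lambda_L$ are those of the sets $\cC_i+2\re t_i$. For each pair $(i,i')$ in Theorem \ref{thm:vogan}, fire every site of $\cC_i=\cC_{i'}$ once, using the two chips that come from this pair. Call the resulting position $\Lambda'$. Since $0<2\re t_i<1$ for these pairs,
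$$\Lambda\preceq2\re\lambda_L\preceq\Lambda'\preceq\Gamma.$$
By Lemma \ref{lem:fire}, every strictly decreasing integer vector majorizing $2\re\lambda_L$ majorizes $\Gamma$. This proves (a). \qed

\section{$SL(n,\bC)$ and other groups}
\begin{corollary}
Every irreducible unitary representation of $SL(n,\bC)$ is the restriction of a representation $\pi$ as in Theorem \ref{thm:main}. Its spin-lowest $K$-types are the restrictions of those of $\pi$, with the same multiplicities. The square of its spin norm is $\|\Gamma\|^2-|\Gamma|^2/n$.
\end{corollary}
\begin{proof}
The group $GL(n,\bC)$ is generated by $SL(n,\bC)$ and the scalars. So the representation extends, once its central character has been extended to a unitary character of $\bC^\times$. All $K$-types $V_\delta$ of the extension satisfy $|\delta|=|\Gamma|$. Hence they restrict to distinct $SU(n)$-types, and their squared spin norms all drop by $|\Gamma|^2/n$.
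\end{proof}

Theorem \ref{thm:main}(a) can be formulated for any complex reductive group. One takes for $\Gamma$ the least regular dominant integral weight above $\{2\re\lambda_L\}$, within the coset of the root lattice prescribed by the central character. In this generality it is false.

\begin{example}
Let $G=Sp(6,\bC)$, so that $\rho=(3,2,1)$. Let $\pi$ be an irreducible summand of the representation unitarily induced from the trivial character of the Levi subgroup $GL(3,\bC)$. Then $\{2\lambda_L\}=(2,2,0)$, and $\rho-(2,2,0)$ is a positive root. So the predicted weight is $\Gamma=\rho$, and $\delta^\sharp=\rho$ forces $\delta=\rho$. But every $K$-type of $\pi$ has a $U(3)$-fixed vector. By the Cartan--Helgason theorem, its highest weight has even coordinates. Therefore $\|\pi\|_{\rm spin}>\|\Gamma\|$.
\end{example}

Unitarity cannot be dropped either. The irreducible spherical principal series of $GL(n,\bC)$ all have the same $K$-types, while their infinitesimal characters are unbounded.

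Two questions remain. We do not know whether Theorem \ref{thm:main}(a) holds for the groups of types $D$ and $E$. Also, when a hole $x$ fires, we have a closed formula only for the least element $R(x)$ of $\cJ(x)$. The other elements correspond to the sets $J$ for which the Littlewood--Richardson coefficient $[\cX_\cB:\delta_J]$ is non-zero, where $\cB$ is the cluster containing $x$.

\end{document}
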